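\documentclass[12pt]{iopart}
\usepackage{slashed}

\begin{document}

\title{Two-loop fermion contribution to the CP-odd static quantities of arbitrarily charged vector bosons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the complete $O(\alpha_s)$ corrections to the electric dipole and magnetic quadrupole moments that a fermion pair with left- and right-handed couplings induces on a vector boson $V$ of any charge. The results are twofold integrals of elementary functions, exact in all three masses. The second CP-odd form factor, which is absent at one loop, appears at this order, so the two moments cease to obey a universal relation. We prove that the relation fails for the top--bottom contribution to the $W$ boson, and for a neutral boson coupled to degenerate charged fermions at every $V$ mass below threshold. The heavy fermion limit of both form factors is given in closed form for any mass ratio.
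\end{abstract}

\maketitle

\section{Introduction}

A spin-one particle that differs from its antiparticle can carry two CP-odd static moments, the electric dipole $\widetilde\mu_V$ and the magnetic quadrupole $\widetilde Q_V$. They are described by two form factors, $\Delta\widetilde\kappa_V$ and $\Delta\widetilde Q_V$ \cite{Hagiwara}. Atwood {\it et al} \cite{Atwood} found that a one-loop contribution to these moments of the $W$ boson requires fermion couplings of both chiralities, and that it obeys
\begin{equation}
2\widetilde\mu_V+m_V\widetilde Q_V=0, \label{rel}
\end{equation}
which is the statement $\Delta\widetilde Q_V=0$. Tavares-Velasco and Toscano \cite{TT} extended the one-loop form factors and equation (\ref{rel}) to bosons of arbitrary charge and examined their decoupling properties. These results were later applied to an anomalous $tbW$ coupling \cite{HS}. When the fermions are quarks, the leading correction comes from gluon exchange. It is then natural to ask how large it is and whether (\ref{rel}) survives.

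Two-loop CP-odd moments are known for other sources of CP violation, such as an extended Higgs sector \cite{Lopez}. In particular, Khriplovich and Pospelov \cite{KP} showed that the Kobayashi--Maskawa phase generates a tiny $\widetilde Q_W$ at two electroweak loops, in a model with no one-loop moments. The QCD corrections to $W$ pair production \cite{Li} involve a purely left-handed $W$ and do not contain the effect considered here.

The closest work concerns the correlator of one axial and two vector currents. It has no two-loop correction for massless quarks \cite{Vainshtein,JT}. Melnikov \cite{Melnikov} calculated the correction for a single massive flavor, to first order in the photon momentum, as small- and large-mass expansions joined by Pad\'e approximants. This determines the dipole moment for degenerate fermions. It does not cover unequal masses, nor the quadrupole moment, which is of second order in the photon momentum.

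Here we obtain both form factors at order $\alpha_s$ for arbitrary masses and charges, to our knowledge for the first time. We combine the second-order form of the fermion propagator \cite{Morgan} with the proper-time parametrization of worldline calculations \cite{WL}. This keeps the whole calculation in four dimensions.

The paper is arranged as follows. Section \ref{cal} contains the form factors and their derivation. In section \ref{dis} we prove that (\ref{rel}) fails and study several regimes of the fermion masses. Section \ref{con} is a summary.

\section{The on-shell $VV^\dag\gamma$ vertex at two loops}\label{cal}

We work in Euclidean space. The incoming boson has momentum $p-q/2$ and index $\beta$, the outgoing one has momentum $p+q/2$ and index $\alpha$, and the photon has momentum $q$ and polarization $\varepsilon$. On shell, $p^2=-m_V^2$ and $q^2=p\cdot q=\varepsilon\cdot q=0$. Let $(x\wedge y)_{\mu\nu}=x_\mu y_\nu-x_\nu y_\mu$, $f=q\wedge\varepsilon$ and $\widetilde f_{\alpha\beta}=\frac12\epsilon_{\alpha\beta\mu\nu}f_{\mu\nu}$. Up to a common factor, the CP-odd vertex of \cite{TT} becomes
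\begin{equation}
\Gamma_{\alpha\beta}=\Delta\widetilde\kappa_V\,\widetilde f_{\alpha\beta}-\frac{\Delta\widetilde Q_V}{m_V^2}E_{\alpha\beta},\qquad E_{\alpha\beta}=(\widetilde fp)_\alpha q_\beta , \label{vertex}
\end{equation}
and the moments are
\begin{equation}
\widetilde\mu_V=\frac{e}{2m_V}\Delta\widetilde\kappa_V,\qquad \widetilde Q_V=-\frac{e}{m_V^2}(\Delta\widetilde\kappa_V+\Delta\widetilde Q_V).
\end{equation}
In the notation of \cite{Hagiwara}, $\Delta\widetilde\kappa_V=\widetilde\kappa+\widetilde\lambda$ and $\Delta\widetilde Q_V=-2\widetilde\lambda$.

The vectors $\widetilde fp$ and $q$ are both orthogonal to $p$, $q$ and $\varepsilon$. They are therefore parallel, and $E$ is symmetric. Transversality allows the replacements $p_\alpha\to-q_\alpha/2$ and $p_\beta\to q_\beta/2$, so that Schouten's identity gives
\begin{equation}
(\varepsilon\cdot p)\,\widetilde{p\wedge q}=-p\wedge(\widetilde fp)-p^2\widetilde f\;\to\;E-p^2\widetilde f. \label{schouten}
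\end{equation}

The interaction is
\begin{equation}
{\cal L}=\bar\psi_1\gamma_\mu(g_LP_L+g_RP_R)\psi_2V^\mu+{\rm H.c.}
\end{equation}
The fermions have charges $Q_i$ and nonzero pole masses $m_i$. They belong to a color representation of dimension $N_c$ and Casimir $C_F$, while $V$ is colorless. With $a_s=C_F\alpha_s/(4\pi)$, our results are
\begin{eqnarray}
\Delta\widetilde\kappa_V&=&\frac{N_c\,{\rm Im}(g_Lg_R^*)}{4\pi^2}\left[Q_1({\cal I}+a_s{\cal K})+(1\leftrightarrow2)\right], \label{kappa}\\
\Delta\widetilde Q_V&=&\frac{N_c\,{\rm Im}(g_Lg_R^*)}{4\pi^2}\left[Q_1a_s{\cal G}+(1\leftrightarrow2)\right], \label{Q}
\end{eqnarray}
where $(1\leftrightarrow2)$ exchanges both masses and charges. To write the loop functions we define, for $0<t<1$ and $0<W<t(1-t)$,
\begin{eqnarray}
\fl z=1-t,\qquad w=tz-W,\qquad {\cal R}=tm_1^2+zm_2^2-tzm_V^2,\qquad \xi=\frac{m_V^2W}{\cal R},\\
\fl \ell=\log\frac tz,\qquad \lambda_i=\log\frac{\cal R}{m_i^2},\qquad \Theta=\frac{2}{\sqrt W}\arctan\frac{w}{\sqrt W},\qquad \Lambda=\log\frac{1-w/t}{1-w/z}.
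\end{eqnarray}
The one-loop function is ${\cal I}=m_1m_2\int_0^1t\,dt/{\cal R}$, and our overall sign convention is that of \cite{TT}. The new form factor is determined by
\begin{eqnarray}
{\cal G}=-m_1m_2m_V^2\int_0^1dt\int_0^{tz}dW\,\varrho\;\frac{(\xi+2)\log(1+\xi)-2\xi}{\xi^3\,{\cal R}^2}, \label{G}\\
\varrho=4\left(tW\Theta+t^2\Lambda-\frac{zw}{z-w}\right). \label{rho}
\end{eqnarray}
The correction to the dipole moment is
\begin{equation}
{\cal K}=m_1m_2\int_0^1\frac{dt}{\cal R}\left({\cal B}+\int_0^{tz}dW\,{\cal H}\right), \label{K}
\end{equation}
with
\begin{eqnarray}
\fl {\cal B}=t\left[2(1-7z)\ell-2-3\lambda_1-3\lambda_2\right]\nonumber\\
+\frac{t}{\cal R}\left[6tm_1^2\lambda_1+6zm_2^2\lambda_2+tzm_V^2\left(1+6(t-z)\ell\right)\right], \label{B}\\
\fl {\cal H}=\frac{4tw(U+M_0)+6t^2z\,\xi}{W^2}+\frac{4w}{W}\left[\frac{U-M_1}{z}+\frac{z(M_1-M_0)}{z-w}\right]\nonumber\\
+4\Lambda\left[U-M_1+\frac{t(z-t)}{W}(U-M_0)\right]\nonumber\\
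+2\Theta\left[2t(2M_0+M_1-2U)+z(U-M_0)-\frac{t^2z}{W}(U+M_0)\right], \label{H}\\
\fl U=-\frac{\xi}{1+\xi},\qquad M_0=\frac{\log(1+\xi)}{\xi}-1,\qquad M_1=-\frac{M_0}{\xi}-\frac12 .
\end{eqnarray}
All the integrals converge for $m_V<m_1+m_2$. Above threshold they are continued with $m_V^2\to m_V^2+i0$. We now derive these expressions.

\subsection{The loop amplitude}

The terms in $|g_L|^2$ and $|g_R|^2$ do not depend on any phase and conserve CP. The mixed terms select the chirality-flipping part of both fermion propagators. In a background of photons and gluons this part is $m_iG_i$, with $G_i=(m_i^2-\slashed D^2)^{-1}$. The CP-odd amplitude is thus
\begin{equation}
{\rm Im}(g_Lg_R^*)\,m_1m_2\left\langle{\rm tr}\left[\gamma_5\gamma_\alpha G_1(x,y)\gamma_\beta G_2(y,x)\right]\right\rangle, \label{trace}
\end{equation}
taken to first order in the photon field and averaged over gluons. We use ${\rm tr}[\gamma_5\gamma_\alpha\gamma_\beta\gamma_\mu\gamma_\nu]=4\epsilon_{\alpha\beta\mu\nu}$.

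At order $\alpha_s$ both ends of the gluon lie on this loop, since a single gluon cannot join two color singlets. Exchanging the two lines reverses the sign of (\ref{trace}), interchanges $\alpha$ and $\beta$, and sends $p\to-p$. Both $\widetilde f$ and $E$ are invariant under this operation. It is therefore enough to attach the photon to line 1 and add $(1\leftrightarrow2)$.

The expansion of $G_i$ has scalar propagators. A gauge boson of incoming momentum $k$ has the vertex
\begin{equation}
2l_\mu+\Sigma_\mu(k),\qquad \Sigma_\mu(k)={\textstyle\frac12}[\slashed k,\gamma_\mu],
\end{equation}
where $l$ is the mean of the two adjacent fermion momenta. We call the two terms the orbital and the spin vertex. There is also a seagull vertex $-2\delta_{\mu\nu}$. We use the Feynman gauge.

Let $T$ be the sum of the fermion Schwinger parameters, and rescale the loop to a circle of unit length. Line 1 is the interval $(-t/2,t/2)$, and line 2 is the rest. The photon enters at $\sigma$. The gluon momentum $k$ enters at $s$ and leaves at $s'$, after an arc of length $b$. If both ends lie on one line, we take the arc inside that line. In the remaining (exchange) case, $s$ lies on line 1. The momentum at the point $\tau$ is
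\begin{equation}
l(\tau)=l_0+p\,h(\tau)+q\,r(\tau)+k\,j(\tau).
\end{equation}
On line 1, $h=z$ and $r=\sigma+\frac12{\rm sgn}(\tau-\sigma)$. On line 2, $h=-t$ and $r=\sigma$. Finally, $j=1-b$ on the arc and $j=-b$ elsewhere. All three functions have zero mean. Put
\begin{equation}
\fl n=b(1-b),\qquad \zeta=b-{\textstyle\frac12},\qquad H=\oint hj\,d\tau,\qquad R=\oint rj\,d\tau,
\end{equation}
and write the Schwinger parameter of the gluon as $T(N-n)$, with $N>n$. The propagators combine into
\begin{equation}
\exp\left\{-T\left[{\cal R}+l_0^2+Nk^2+2k\cdot(Hp+Rq)\right]\right\}.
\end{equation}
Hence $k$ has mean $-(Hp+Rq)/N$. The variances per component are $1/(2TN)$ for $k$ and $1/(2T)$ for $l_0$. We set
\begin{equation}
u=n/N,\qquad \omega=H^2/N,\qquad \varphi(\omega)=\exp(Tp^2\omega).
\end{equation}

The one-loop amplitude is $m_1m_2\int dT\,dt\,e^{-T{\cal R}}\,t\widetilde f={\cal I}\widetilde f$, multiplied by $Q_1$ and the prefactor of (\ref{kappa}). In the same normalization the two-loop amplitude is
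\begin{equation}
\fl a_sm_1m_2\int_0^\infty dT\int_0^1dt\,e^{-T{\cal R}}\int\frac{ds\,ds'}{n}\int_0^1du\int_{-t/2}^{t/2}d\sigma\;T\varphi(\omega)\,{\cal N}. \label{master}
\end{equation}
Here we used $|dN|/N^2=du/n$, and each pair of gluon ends is counted once. The numerator ${\cal N}$ is the Gaussian average of one quarter of the Dirac trace. To evaluate it we need
\begin{eqnarray}
\fl \Sigma_\mu\Sigma_\mu=-3k^2,\qquad \Sigma_\mu\slashed q\slashed\varepsilon\,\Sigma_\mu=k^2\slashed q\slashed\varepsilon,\qquad \Sigma_\mu\gamma_\beta\Sigma_\mu=4k_\beta\slashed k-k^2\gamma_\beta, \label{dirac}\\
\fl {\textstyle\frac14}{\rm tr}[\gamma_5\gamma_\alpha\slashed q\slashed\varepsilon\gamma_\beta\slashed p\slashed q]=-2E_{\alpha\beta}. \label{dirac2}
\end{eqnarray}
By (\ref{dirac}), an orbital photon with zero or two gluon spin vertices has a vanishing trace. Five terms remain. We write $\eta={\rm sgn}(s-\sigma)$ and $[F]=F(s')-F(s)$.

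\medskip\noindent
(i) A spin photon and two orbital gluon vertices give
\begin{equation}
\left\{\frac8T\left(1+\frac{\zeta^2}{N}\right)+4p^2\left(h(s)+\frac{\zeta H}{N}\right)\left(h(s')+\frac{\zeta H}{N}\right)\right\}\widetilde f.
\end{equation}
The accompanying two-gluon seagull is a scaleless tadpole. It vanishes with the regulator of section \ref{sk}.

\medskip\noindent
(ii) Three spin vertices, with both gluon ends on one line, give $c\,(2/T+p^2\omega)\widetilde f/N$. Here $c=-1$ if the photon lies on the arc, and $c=3$ otherwise.

\medskip\noindent
(iii) Three spin vertices in the exchange case give
\begin{equation}
\frac{p^2\omega}{N}\widetilde f+\frac{2H}{N^2}(2\eta R-H)E.
\end{equation}
The gluon encloses the outgoing boson vertex for $\eta=1$ and the incoming one for $\eta=-1$. The fluctuations of $k$ cancel in the last expression of (\ref{dirac}).

\medskip\noindent
(iv) Consider a spin photon and one gluon vertex of each kind. The gluon supplies a multiple of $\slashed p\slashed q$, whose product with $\slashed q\slashed\varepsilon$ vanishes in either order. Its spin vertex must therefore lie on line 2. Placing it at $s'$, equation (\ref{dirac2}) gives
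\begin{equation}
\frac4N\left(R\,h(s)-H\,r(s)\right)E.
\end{equation}
This vanishes if the other end is also on line 2, so only the exchange case contributes.

\medskip\noindent
(v) An orbital photon and one gluon vertex of each kind give the dual of $4\,(k\wedge[l])\,\varepsilon\cdot l(\sigma)$. Adding the photon--gluon seagull and using (\ref{schouten}), we obtain
\begin{eqnarray}
\fl -\frac4N\left(H[r]-R[h]\right)\left(z-\frac{j(\sigma)H}{N}\right)(E-p^2\widetilde f)\nonumber\\
+\frac{2}{TN}\left\{R\left(\delta(s'-\sigma)-\delta(s-\sigma)\right)-j(\sigma)[r]\right\}\widetilde f .
\end{eqnarray}
There is also a term in the dual of $p\wedge\varepsilon$. Its coefficient is that of the second line with $(R,r)\to(H,h)$, and its $\sigma$ integral is zero, as gauge invariance requires.

\medskip
We next integrate over $\sigma$. In the exchange case,
\begin{eqnarray}
\fl H=-s-t\zeta,\quad R=\zeta\sigma+\frac t4-\frac{|s-\sigma|}{2},\quad j(\sigma)=-\zeta-\frac\eta2,\quad [r]=-\frac\eta2,\quad [h]=-1,\\
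\fl \int d\sigma\,\{\eta,\;R,\;\eta R\}=\{2s,\;P/2,\;-\zeta P\},\qquad P=t^2/4-s^2.
\end{eqnarray}
For a gluon on line 1, $H=zb$ and $[h]=0$. The difference $[r]$ is one when $\sigma$ is on the arc and zero otherwise, and $R|_{\sigma=s'}-R|_{\sigma=s}=-n$. For a gluon on line 2, $H=-tb$ and $[h]=[r]=0$.

Write $\int d\sigma\,T\varphi\,{\cal N}=K\widetilde f+T\varphi XE$. The terms (iii), (iv) and (v), in that order, give
\begin{eqnarray}
\fl X_{\rm ex}=-\frac{2H(2\zeta P+tH)}{N^2}+\frac{2zP-4Hs}{N}+\left\{\frac{4\omega(tn-\zeta H)}{N}-2z(t^2u+\omega)\right\}\nonumber\\
=4t(1-u)\frac{H(H+t\zeta)}{N}. \label{Xex}
\end{eqnarray}
For a gluon on line 1 or line 2,
\begin{equation}
X_1=-4\omega(1-u),\qquad X_2=0. \label{X1}
\end{equation}
Since $Tp^2\varphi=\varphi'$, the coefficients of $\widetilde f$ are
\begin{eqnarray}
\fl K_{\rm ex}=t(8-12u)\varphi+\frac{2t+4\zeta H}{N}(\varphi+\omega\varphi')\nonumber\\
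+\left\{(2z-8tu)\omega-2zt^2(2-u)+\frac{4t(z-t)\zeta H}{N}\right\}\varphi', \label{Kex}\\
\fl K_1=(8t(1-u)-4u)\varphi+4(1-u)\left(tz^2+(1+t)\omega\right)\varphi'+\frac{4(t-b)}{N}(2\varphi+\omega\varphi'),\\
\fl K_2=8t(1-u)\varphi+4t(1-u)(t^2+\omega)\varphi'+\frac{4t}{N}(2\varphi+\omega\varphi'). \label{K2}
\end{eqnarray}

Finally we introduce $W=H^2/n$, so that $\omega=uW$. Note that $z^2+W=z-w$ and $t^2+W=t-w$. On line 1,
\begin{equation}
\fl b=\frac{W}{z-w},\qquad n=\frac{z^2W}{(z-w)^2},\qquad \frac{ds\,ds'}{n}\to\frac{(t-b)\,db}{n}=\frac{zw}{z-w}\frac{dW}{W}. \label{edge}
\end{equation}
Line 2 follows from $t\leftrightarrow z$. In the exchange case $ds\,ds'=dH\,db$, and the symmetry $(H,\zeta)\to(-H,-\zeta)$ lets us take $0<H<\min(zb,t(1-b))$ with a factor of two. The measure $ds\,ds'/n$ becomes $dW\,db/\sqrt{Wn}$, and only three integrals over $b$ occur:
\begin{equation}
\int_{W/(z-w)}^{1-W/(t-w)}\frac{db}{\sqrt{Wn}}\left\{1,\;\frac1n,\;\frac{\zeta H}{n}\right\}=\left\{\Theta,\;\frac{2w}{tzW},\;\Lambda\right\}. \label{bulk}
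\end{equation}

\subsection{The form factor $\Delta\widetilde Q_V$}

The coefficient of $E$ is finite. It receives no counterterm contribution because it vanishes at one loop. With (\ref{edge}) and (\ref{bulk}), equations (\ref{Xex}) and (\ref{X1}) add up to $u(1-u)\varrho\,dW$. Integration over $T$ and comparison with (\ref{vertex}) give
\begin{equation}
{\cal G}=-m_1m_2m_V^2\int_0^1dt\int_0^{tz}dW\int_0^1du\,\frac{u(1-u)\,\varrho}{({\cal R}+m_V^2uW)^2}. \label{G3}
\end{equation}
The $u$ integral yields (\ref{G}).

\subsection{The form factor $\Delta\widetilde\kappa_V$}\label{sk}

The subdivergences are regulated analytically \cite{Speer}, by inserting $(\mu^2T(N-n))^\epsilon$ in (\ref{master}), where $N-n=n(1-u)/u$. This changes only the gluon propagator. The Ward identities of both chiral currents are preserved, so $g_L$ and $g_R$ are not renormalized. We split $\varphi=1+(\varphi-1)$ in (\ref{Kex})--(\ref{K2}).

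For the first part we need
\begin{eqnarray}
\int_0^1du\left(\frac{1-u}{u}\right)^\epsilon\{1,\;u\}=\left\{1,\;\frac{1-\epsilon}{2}\right\}+O(\epsilon^2),\\
\int_0^{tz}dW\,\{\Theta,\;\Lambda\}=\{-2t\log t-2z\log z,\;\;z^2\log z-t^2\log t\}. \label{mom}
\end{eqnarray}
With $D=1/\epsilon+\log(\mu^2T)$, the exchange, line 1 and line 2 contributions are, respectively,
\begin{eqnarray}
2t\left(D+(z-t)\ell\right)+(2z^2-4tz)\log z-6t^2\log t,\nonumber\\
(4t^2-8tz-2t)(D+\ell-1)+(4t-2)\log z,\nonumber\\
(8tz-4t^2)(D-\ell-1)-4t+4t\log t.
\end{eqnarray}
The poles cancel in the sum. After the $T$ integration it equals
\begin{equation}
\frac{t}{\cal R}\left[2(1-7z)\ell-2\right]. \label{p1}
\end{equation}

For the second part, let $\psi(u)=\varphi(uW)-1$, so that $\varphi'=W^{-1}d\psi/du$. Integration by parts in $u$ leaves three quantities,
\begin{equation}
\int_0^\infty dT\,e^{-T{\cal R}}\left\{\psi(1),\;\int_0^1\psi\,du,\;\int_0^1u\psi\,du\right\}=\frac{\{U,\;M_0,\;M_1\}}{\cal R}.
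\end{equation}
Omitting the factor $dW/{\cal R}$, lines 1 and 2 together give
\begin{equation}
\frac{4tw}{W^2}(U+M_0)+\frac{4zw}{W(z-w)}(M_1-M_0).
\end{equation}
The exchange term gives the rest of (\ref{H}), apart from $6t^2z\xi/W^2$. This last term subtracts the only divergence, at $W=0$, and we must add back its regulated value.

As $W\to0$, lines 1 and 2 behave as $Tp^2(4-4u+12u^2)\,dW/W$ times $t^2z^2$ and $t^3z$, with $n\simeq W/z^2$ and $n\simeq W/t^2$, respectively. Their regulated integral over $u$ and $0<W<tz$ is $Tp^2t^2z\,(6D-4+6(z-t)\ell)$. The $T$ integration turns it into
\begin{equation}
-\frac{t^2zm_V^2}{{\cal R}^2}\left[6D_{\cal R}+2+6(z-t)\ell\right],\qquad D_{\cal R}=\frac1\epsilon-\gamma_E+\log\frac{\mu^2}{\cal R}. \label{p2}
\end{equation}

With the same regulator, the on-shell self-energy relates the pole mass to the bare mass $m_{0i}$:
\begin{equation}
\fl \frac{m_i-m_{0i}}{m_i}=2a_s\Gamma(\epsilon)\int_0^1dx\,(1+x)\left(\frac{\mu^2(1-x)}{m_i^2x^2}\right)^\epsilon=3a_s\left(D_{\cal R}+\lambda_i+\frac12\right).
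\end{equation}
Inserting $m_{0i}$ in the one-loop integrand $m_1m_2t/{\cal R}$ adds $a_sm_1m_2$ times
\begin{equation}
\frac{t^2zm_V^2}{{\cal R}^2}(6D_{\cal R}+3)-\frac{3t(\lambda_1+\lambda_2)}{\cal R}+\frac{6t(tm_1^2\lambda_1+zm_2^2\lambda_2)}{{\cal R}^2}. \label{p3}
\end{equation}
The remaining pole cancels, and (\ref{p1}), (\ref{p2}) and (\ref{p3}) add up to ${\cal B}/{\cal R}$. This establishes (\ref{K}).

\subsection{Form factors of a neutral vector boson}

Exchanging the masses is equivalent to the change of variable $t\to z$. For $Q_1=Q_2$ the two terms of (\ref{Q}) therefore combine into a single integral (\ref{G}), with $\varrho$ replaced by
\begin{equation}
\varrho_0=4\left(W\Theta+(t-z)\Lambda-\frac{zw}{z-w}-\frac{tw}{t-w}\right).
\end{equation}
The terms of (\ref{kappa}) combine in the same way. Since the two fermions now have the same charge, the formulas also give the effect of photon exchange inside the loop, with $C_F\alpha_s\to Q_1^2\alpha$. In this form they apply to leptons as well.

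\section{Behavior of the two-loop form factors}\label{dis}

\subsection{Failure of the one-loop relation}

Since $2\widetilde\mu_V+m_V\widetilde Q_V=-e\Delta\widetilde Q_V/m_V$, we need to know when (\ref{Q}) is nonzero. The weight $\varrho$ changes sign, but it is the derivative of a function that does not. Define
\begin{equation}
\fl \chi(t,W)=-\frac43\left[\frac{3t^2+W}{2}W\Theta+t^3\log\left(1-\frac wt\right)+(1-t^3)\log\left(1-\frac wz\right)+w\right].
\end{equation}
At fixed $W$ we have
\begin{eqnarray}
\partial_t\Theta=\frac{2}{t-w}-\frac{2}{z-w},\qquad \partial_t\log\left(1-\frac wt\right)=\frac{2t}{t-w}-\frac1t,\nonumber\\
\partial_t\log\left(1-\frac wz\right)=\frac1z-\frac{2z}{z-w},
\end{eqnarray}
from which $\varrho=-\partial_t\chi$. Moreover $\chi$ vanishes at both ends of the $t$ range, where $w=0$. Integrating (\ref{G3}) by parts gives
\begin{equation}
\fl {\cal G}=2m_1m_2m_V^2\int dt\,dW\,du\;u(1-u)\,\chi\;\frac{m_1^2-m_2^2+(t-z)m_V^2}{({\cal R}+m_V^2uW)^3}. \label{Gchi}
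\end{equation}
The inequalities $W\Theta\le2w$ and $\log(1-x)\le-x$ imply
\begin{equation}
\chi\ge-\frac{4w}{3}\left[3t^2+W-t^2-(1+t+t^2)+1\right]=\frac43w^2.
\end{equation}
Two exact statements follow.

\medskip\noindent
{\it (a) If $|m_1^2-m_2^2|\ge m_V^2$, then ${\cal G}$ is nonzero and has the sign of $m_1-m_2$.}

The hypothesis implies $m_V<m_1+m_2$, so the denominator of (\ref{Gchi}) is positive. It also fixes the sign of the numerator, which proves the claim. If $Q_1Q_2<0$, the two terms of (\ref{Q}) then have the same sign, and (\ref{rel}) fails whenever ${\rm Im}(g_Lg_R^*)\ne0$. This covers the top--bottom contribution to the $W$ boson at the physical masses.

\medskip\noindent
{\it (b) If $m_1=m_2=m$, then ${\cal G}>0$ for all $0<m_V<2m$.}

Now the numerator of (\ref{Gchi}) is odd under $t\leftrightarrow z$ and the denominator is even. For $t>z$, the power series of the logarithms gives $\Lambda>w(1/z-1/t)$. Hence
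\begin{equation}
\chi(t,W)-\chi(z,W)=4tz\Lambda-2(t-z)W\Theta>0,
\end{equation}
which proves the claim. For degenerate fermions, (\ref{rel}) therefore fails whenever the one-loop moments are nonzero, that is, whenever $(Q_1+Q_2)\,{\rm Im}(g_Lg_R^*)\ne0$. This includes the neutral boson.

\subsection{Nondecoupling effects of heavy fermions}

Let $m_V\ll m_1+m_2$, and put $y=m_1^2/m_2^2$ and $L=\log y$. In this limit ${\cal H}\to0$. For ${\cal G}$ we use (\ref{mom}) and $\int_0^{tz}W\Theta\,dW=\frac23(tz+t^3\log t+z^3\log z)$, which give
\begin{equation}
\frac16\int_0^{tz}\varrho\,dW=\frac29\left[tz(3-t)+(3-4t)\log z-t^4\ell\right]\equiv J(t). \label{J}
\end{equation}
By partial fractions and differentiation in $y$, the remaining integrals reduce to rational ones and to
\begin{equation}
\fl \int_0^1\frac{\ell\,dt}{z+yt}=-\frac{L^2}{2(y-1)},\qquad \int_0^1\frac{\log z\,dt}{z+yt}=-\frac{{\rm Li}_2(1-1/y)}{y-1}.
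\end{equation}
The leading terms are
\begin{eqnarray}
\fl {\cal I}=\sqrt y\left[\frac{1}{y-1}-\frac{L}{(y-1)^2}\right], \label{Ih}\\
\fl {\cal K}=\sqrt y\left[\frac{5}{y-1}-\frac{(3y+7)L}{(y-1)^2}+\frac{(3y+2)L^2}{(y-1)^3}\right], \label{Kh}\\
\fl {\cal G}=\frac{2m_V^2\sqrt y}{9m_2^2}\left[\frac{7y-5}{(y-1)^3}-\frac{(7y-3)L}{(y-1)^4}+\frac{2L^2}{(y-1)^5}-\frac{4\,{\rm Li}_2(1-1/y)}{(y-1)^2}\right]. \label{Gh}
\end{eqnarray}
When both masses grow at a fixed ratio, $\Delta\widetilde\kappa_V$ tends to a constant, which in general receives a QCD correction. The form factor $\Delta\widetilde Q_V$ decouples as the inverse square of the heavy mass, as expected of a dimension-six operator.

\subsection{Degenerate and hierarchical fermion masses}

Both (\ref{Kh}) and (\ref{Gh}) vanish at $y=1$. For $m_1=m_2=m$ we therefore expand further in $v=m_V^2/m^2$:
\begin{equation}
\fl {\cal I}=\frac12+\frac{v}{12}+\frac{v^2}{60}+\ldots,\qquad {\cal K}=v+\frac{521}{1620}v^2+\ldots,\qquad {\cal G}=\frac{v^2}{810}+\ldots \label{deg}
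\end{equation}
In ${\cal K}$, the function ${\cal B}$ contributes $v/4-v^2/45$ and ${\cal H}$ contributes $3v/4+557v^2/1620$. The value of ${\cal G}$ follows from $\int\varrho\,dt=0$ at fixed $W$ and $\int_0^1tzJ\,dt=-1/1620$. Thus the violation of (\ref{rel}) by a degenerate pair decouples as $m^{-4}$.

This limit provides an independent check. For equal masses, (\ref{trace}) is the antisymmetrized correlator of a vector and an axial current in a photon field, up to the contact term that enforces vector current conservation. Consequently $2({\cal I}+a_s{\cal K})=1-\Delta_T$, where $\Delta_T$ is the transverse function of \cite{Melnikov}, normalized to one for massless quarks. The vanishing of ${\cal K}$ at $v=0$ agrees with the Adler--Bardeen theorem \cite{AB}, which protects the contact term. According to equation (7) of \cite{Melnikov}, the two-loop part of $\Delta_T$ is
\begin{equation}
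\frac{C_F\alpha_s}{\pi}\,\frac{p^2}{6m^2}\left(3-\frac{521}{540}\frac{p^2}{m^2}+\ldots\right).
\end{equation}
At $p^2=-m_V^2$ both coefficients agree with (\ref{deg}).

Near threshold the integrals are dominated by $t=t_0=m_2/(m_1+m_2)$ and $W\to0$, where $\varrho=4t(t\ell-1)$. Equation (\ref{G3}) then gives
\begin{equation}
\lim_{m_V\to m_1+m_2}\frac{\cal G}{\cal I}=2\left(1-t_0\log\frac{m_2}{m_1}\right).
\end{equation}
For equal masses, the ratio of $\Delta\widetilde Q_V$ to the one-loop $\Delta\widetilde\kappa_V$ tends to $C_F\alpha_s/(2\pi)$, the anomalous magnetic moment of the fermion. This is what one expects of a slowly moving pair, whose electric dipole comes from displaced charges and whose magnetic quadrupole comes from displaced magnetic moments. The limit refers to the fixed-order coefficients; very close to threshold, Coulomb exchange must be resummed.

Finally, consider the $W$ boson with a complex right-handed $tb$ coupling. We take $N_c=3$, $Q_t=2/3$, $Q_b=-1/3$ and $L_b=\log(m_t^2/m_b^2)$. To leading order in $m_W^2/m_t^2$ and $m_b^2/m_t^2$, equations (\ref{Ih})--(\ref{Gh}) give
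\begin{eqnarray}
\Delta\widetilde\kappa_W&=&-\frac{{\rm Im}(g_Lg_R^*)}{4\pi^2}\frac{m_b}{m_t}\left[L_b-3-a_s(2L_b-3)(L_b-5)\right],\\
\Delta\widetilde Q_W&=&\frac{{\rm Im}(g_Lg_R^*)}{4\pi^2}\frac{m_b}{m_t}\,\frac{2a_sm_W^2}{3m_t^2}\left[L_b+3-\frac{2\pi^2}{3}\right].
\end{eqnarray}
For $L_b\simeq7.2$, $m_W^2/m_t^2\simeq0.22$ and $\alpha_s\simeq0.15$, these expressions reduce the magnitude of the dipole moment by about 10\% and give $\Delta\widetilde Q_W/\Delta\widetilde\kappa_W\simeq-2\times10^{-3}$.

\section{Summary}\label{con}

We have carried the fermion contribution to both CP-odd static moments of a vector boson from one loop to order $\alpha_s$, for any charges and with exact mass dependence. The CP-even form factors and the model-dependent electroweak corrections were not considered.

Gluon exchange generates the form factor $\Delta\widetilde Q_V$, so the relation $2\widetilde\mu_V+m_V\widetilde Q_V=0$ holds only at lowest order. A positive integral representation shows that the violation cannot cancel for degenerate fermions below threshold with $Q_1+Q_2\ne0$, nor for fermions with charges of opposite sign and $|m_1^2-m_2^2|\ge m_V^2$. For heavy fermions $\Delta\widetilde Q_V$ falls as the inverse square of their mass, or as the inverse fourth power if they are degenerate. The nondecoupling part of $\Delta\widetilde\kappa_V$ receives the correction (\ref{Kh}), which vanishes for equal masses.

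\section*{References}
\begin{thebibliography}{99}
\bibitem{Hagiwara} Hagiwara K, Peccei R D, Zeppenfeld D and Hikasa K 1987 {\it Nucl. Phys.} B {\bf 282} 253
\bibitem{Atwood} Atwood D, Burgess C P, Hamzaoui C, Irwin B and Robinson J A 1990 {\it Phys. Rev.} D {\bf 42} 3770
\bibitem{TT} Tavares-Velasco G and Toscano J J 2004 {\it J. Phys.} G {\bf 30} 1299 (hep-ph/0405008)
\bibitem{HS} Hern\'andez-S\'anchez J, Honorato C G, Procopio F, Tavares-Velasco G and Toscano J J 2006 hep-ph/0611379
\bibitem{Lopez} L\'opez-Mobilia R and West T H 1995 {\it Phys. Rev.} D {\bf 51} 6495
\bibitem{KP} Khriplovich I B and Pospelov M E 1993 hep-ph/9310342
\bibitem{Li} Li Z {\it et al} 2024 arXiv:2401.01323
\bibitem{Vainshtein} Vainshtein A 2003 {\it Phys. Lett.} B {\bf 569} 187
\bibitem{JT} Jegerlehner F and Tarasov O V 2006 {\it Phys. Lett.} B {\bf 639} 299
\bibitem{Melnikov} Melnikov K 2006 {\it Phys. Lett.} B {\bf 639} 294 (hep-ph/0604205)
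\bibitem{Morgan} Morgan A G 1995 {\it Phys. Lett.} B {\bf 351} 249
\bibitem{WL} Strassler M J 1992 {\it Nucl. Phys.} B {\bf 385} 145; Schmidt M G and Schubert C 1996 {\it Phys. Rev.} D {\bf 53} 2150
\bibitem{Speer} Speer E R 1968 {\it J. Math. Phys.} {\bf 9} 1404
\bibitem{AB} Adler S L and Bardeen W A 1969 {\it Phys. Rev.} {\bf 182} 1517
\end{thebibliography}

\end{document}
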